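# Routing in Unit Disk Graphs with Logarithmic Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $\varepsilon>0$, every unit disk graph on $n$ sites has a routing scheme with stretch $1+\varepsilon$, labels and tables of $O(\log n)$ bits, and a header of $O(1)$ bits. The label and table sizes are optimal. The scheme works with arbitrary port numbers and needs no adjacency oracle. We also give a variant whose label and header sizes do not depend on $\varepsilon$, a variant with no header, and an $\Omega(\varepsilon^{-1}\log n)$ lower bound.

## 1. Introduction

Let $S\subset\mathbb R^2$ be a set of $n\ge2$ sites. The unit disk graph $\mathrm{UD}(S)$ joins $u$ and $v$ by an edge of length $|uv|$ whenever $|uv|\le1$. We assume it is connected. We write $d_S$ for its shortest-path metric and $D$ for the maximum of $2$ and its diameter, so $D\le n$. Logarithms are binary.

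We use the *fixed-port model*: the edges at each site carry arbitrary distinct port numbers from $\{1,\dots,n-1\}$. A routing scheme gives each site a *label* and a *table*. A packet carries the target's label, which never changes, and a rewritable *header*, which is initially empty. From its table, the target label and the header, the current site either accepts the packet or computes a port and a new header. Only the target may accept. The scheme has *stretch* $1+\varepsilon$ if the route from any $s$ to any $t$ has length at most $(1+\varepsilon)d_S(s,t)$. We count a site's own label as part of its table.

Some schemes also assume an *adjacency oracle*, which lets a site test whether a named site is a neighbor and, if so, forward the packet to it.

### Previous work

Kaplan, Mulzer, Roditty and Seiferth [1] gave the first compact scheme with stretch $1+\varepsilon$. It has $O(\log n)$-bit labels, $O(\varepsilon^{-5}\log^2n\log^2D)$-bit tables and $O(\log n\log D)$-bit headers. Mulzer and Willert showed how to remove the header [2] or the oracle [3], at the cost of larger labels. For fixed $\varepsilon$, the orders of growth in bits are as follows.

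| Scheme | Label | Label plus table | Header | Oracle |
|---|---|---|---|---|
| [1] | $\log n$ | $\log^2n\log^2D$ | $\log n\log D$ | yes |
| [2] | $\frac{\log D\log^3n}{\log\log n}$ | $\frac{\log D\log^3n}{\log\log n}$ | none | yes |
| [3] | $\frac{\log D\log^3n}{\log\log n}$ | $\frac{\log D\log^3n}{\log\log n}$ | $\frac{\log^2n}{\log\log n}$ | no |
| **Theorem 1** | $\log n$ | $\log n$ | $1$ | no |
| **Theorem 3** | $\log n+\log^2D$ | $\log n+\log^2D$ | none | no |

De Berg, Gudmundsson and Wong [4] recently obtained a well-separated pair decomposition of linear size for unit disk graphs. By the concluding remarks of [1], such a decomposition should save one factor $\log n$ in the tables of [1]. That would still leave $O(\log n\log^2D)$ bits.

Yan, Xiang and Dragan [5] achieve constant stretch in hops with $O(\log^2n)$-bit labels. Stretch $1+\varepsilon$ with $O(\log n)$ bits is known for graphs of bounded doubling dimension [6]. This does not cover unit disk graphs, as a comb with many long teeth shows.

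### Results

Let $0<\varepsilon\le1/2$. From now on all hidden constants are absolute.

**Theorem 1.** $\mathrm{UD}(S)$ has a routing scheme with stretch $1+\varepsilon$, no oracle, and

- labels of $O(\varepsilon^{-3}\log\frac1\varepsilon\,\log n)$ bits,
- tables of $O(\varepsilon^{-3}\log\frac1\varepsilon\,\log n+\varepsilon^{-4}\log^2\frac1\varepsilon)$ bits,
- headers of $O(\log\frac1\varepsilon)$ bits.

The label size in [1] does not depend on $\varepsilon$. The next theorem keeps this property, in the same model, and so improves the space bounds of [1] without any trade-off in $\varepsilon$.

**Theorem 2.** With an adjacency oracle, $\mathrm{UD}(S)$ has a routing scheme with stretch $1+\varepsilon$, labels and headers of $O(\log n)$ bits, and tables of $O(\varepsilon^{-5}\log\frac1\varepsilon\,\log n)$ bits.

**Theorem 3.** $\mathrm{UD}(S)$ has a routing scheme with stretch $1+\varepsilon$, no oracle and no header. Its labels have $O(\varepsilon^{-1}\log n+\varepsilon^{-3}\log D\log\frac D\varepsilon)$ bits. Its tables have $O(\varepsilon^{-3}\log n+\varepsilon^{-4}\log D\log\frac D\varepsilon)$ bits.

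**Proposition 4.** Without an oracle, every routing scheme needs labels of $\Omega(\log n)$ bits and tables of $\Omega(\log n)$ bits. If $1/n\le\varepsilon\le1/6$, then stretch $1+\varepsilon$ requires, in the worst case, a label or table of $\Omega(\varepsilon^{-1}\log n)$ bits.

These results concern space. We do not claim to match the near-quadratic preprocessing time of [1].

### Approach

Known tools for planar graphs give, at each distance scale, a family of trees that contains nearly shortest routes. For fixed $\varepsilon$, each site lies in $O(1)$ trees per scale. Ordinary tree routing then costs $\log n$ bits per scale, whereas we can afford only a constant number on average.

For the labels, we use codes whose lengths telescope over the scales. For the tables, most sites store no information about where targets lie in a tree. The packet performs a depth-first search, and sparse *beacons* turn it back from wrong branches. Packing in the plane makes the wasted travel polylogarithmic in the scale. Hall's theorem lets different scales use different beacons.

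### Conventions

If $\varepsilon<1/n$, full shortest-path tables of $O(n\log n)$ bits satisfy Theorems 1–3. Otherwise, after rescaling, it suffices to prove stretch $1+O(\varepsilon)$ for
$$\varepsilon=2^{-\ell},\qquad \ell\in\mathbb N,\qquad 6\le \ell=O(\log n).$$

We use Hall's theorem in the following form.

**(H)** Suppose each set in a finite indexed family spreads one unit of weight over its elements, and no element receives total weight more than $1$. Then the family has a system of distinct representatives.

Indeed, any $q$ of the sets must cover at least $q$ elements.

## 2. Reduction to bounded density

We begin with the standard estimate behind cone-based spanners [7].

**Lemma 5.** If $0<|vu|\le|vt|$ and $\angle uvt\le\varepsilon$, then
$$|ut|\le|vt|-(1-\varepsilon)|vu|\qquad\text{and}\qquad\|u-t\|_\infty\le\|v-t\|_\infty .$$

*Proof.* Put $\lambda=|vu|/|vt|$ and $w=v+(u-v)/\lambda$. Then $|wt|\le\varepsilon|vt|\le\|v-t\|_\infty$, and $u-t=(1-\lambda)(v-t)+\lambda(w-t)$. Apply the triangle inequality in each norm. ∎

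**Lemma 6.** Every connected unit disk graph has a spanning subgraph of maximum degree $O(1/\varepsilon)$ in which distances grow by a factor of at most $1/(1-\varepsilon)$.

*Proof.* Scan the edges by nondecreasing length. Keep $vt$ unless a kept edge at $v$ or at $t$ makes an angle of at most $\varepsilon$ with it. All degrees are then at most $2\pi/\varepsilon$.

Suppose $vt$ is rejected because of $vu$. By Lemma 5, $ut$ is a strictly shorter edge. By induction on edge length, the subgraph has a $v$–$t$ path of length at most $|vu|+|ut|/(1-\varepsilon)\le|vt|/(1-\varepsilon)$. ∎

Next we thin out $S$, following [8, 1]. Take a square grid whose cells have diameter $\varepsilon$. Choose one representative site in each nonempty cell, and let $v'$ be the representative of the cell of $v$. For each pair of cells that are joined by an edge but have nonadjacent representatives, choose one joining edge.

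Let $Z$ consist of the representatives and the endpoints of the chosen edges. Put $G=\mathrm{UD}(Z)$. We write $d$ for the metric of $G$ and $B(v,r)$ for its closed balls.

The representatives of such a pair of cells have Euclidean distance in $(1,1+2\varepsilon]$. By an area bound, each cell belongs to $O(1/\varepsilon)$ such pairs. Hence
$$\text{a Euclidean disk of radius }r\ge1\text{ contains }O(\varepsilon^{-3}r^2)\text{ sites of }Z.\tag{1}$$

Every edge $uv$ of $\mathrm{UD}(S)$ satisfies $d(u',v')\le|uv|+4\varepsilon$. On a shortest $s$–$t$ path with the fewest edges, any two consecutive edges have total length more than $1$. That path therefore has at most $2d_S(s,t)+1$ edges. So $G$ is connected, and
$$d_S(s,t)-2\varepsilon\le d(s',t')\le(1+8\varepsilon)d_S(s,t)+4\varepsilon.\tag{2}$$

Each site of $Z$ stores the list of ports of its edges in $G$. By (1) this takes $O(\varepsilon^{-3}\log n)$ bits. An incident edge can then be named by its $O(\ell)$-bit *index* in the list.

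A *base scheme* is a routing scheme for $G$ whose routes have length at most $(1+O(\varepsilon))d(s,t)+O(\varepsilon)$.

**Lemma 7.** A base scheme yields a scheme for $\mathrm{UD}(S)$ with stretch $1+O(\varepsilon)$. This adds $O(\varepsilon^{-1}\log n)$ bits to labels and tables, adds nothing to the header, and uses no oracle.

*Proof.* Fix $O(1/\varepsilon)$ lines through the origin that cut the plane into cones of angle at most $\varepsilon$. Choose them so that none is parallel to a line through two sites. The label of $t$ contains:

- for each line, the rank of $t$ when the sites are sorted by signed distance from that line;
- the ranks of its two coordinates among all $x$- and $y$-coordinates of sites;
- the two intervals of ranks of the coordinates within $1/2$ of its own;
- the base label of $t'$.

From these ranks, a site $v$ can decide whether $v=t$, which cone with apex $v$ contains $t$, and whether $v$ lies in the square $Q_t=\{x:\|x-t\|_\infty\le1/2\}$. For each cone, $v$ stores the port of a nearest site in that cone, if that site is a neighbor.

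At $v\ne t$, apply the first applicable rule:

1. If $v\in Q_t$, go to the stored site in the cone containing $t$.
2. If $v\notin Z$, go to $v'$.
3. Take one step of the base scheme toward $t'$.

By Lemma 5, once the packet is at a site $v\in Q_t$, it stays in $Q_t$ and reaches $t$ within length $|vt|/(1-\varepsilon)$. This settles the case $s\in Q_t$.

Otherwise $d_S(s,t)>1/2$. Consider the walk that follows rules 2 and 3 all the way to $t'$ and then steps to $t$. By (2) it has length $(1+O(\varepsilon))d_S(s,t)$. Since $t'\in Q_t$, the actual route follows this walk until it first enters $Q_t$. The rest of the route is at most $1/(1-\varepsilon)$ times as long as the rest of the walk. ∎

## 3. Few trees at each scale

We use three published results.

**(A) Planar spanners** ([9]; see [2, Lemma 4.1]). A connected unit disk graph $G$ has a planar spanning subgraph $H$ with $d_H\le4d$.

**(B) Shortcut partitions** ([10, Theorem 1.2]). There is an absolute constant $\beta\in\mathbb N$ with the following property. For every connected weighted planar graph $H$ and every $\rho>0$, the vertices can be partitioned into parts, each inducing a connected subgraph of diameter at most $\rho$. Let $\check H$ be the graph obtained by contracting the parts. For all $u,v$, the parts of $u$ and $v$ are joined in $\check H$ by a path with at most $\beta\lceil d_H(u,v)/\rho\rceil$ edges, all of whose parts meet a shortest $u$–$v$ path of $H$. (For $\rho\ge\operatorname{diam}H$, use a single part.)

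**(C) Weak coloring numbers** [11]. In a graph with linearly ordered vertices, say that $x$ *weakly $r$-reaches* $y$ if $y$ is the least vertex on some $x$–$y$ path with at most $r$ edges. For every $r\ge1$, every planar graph has an order in which each vertex weakly $r$-reaches $O(r^3)$ vertices.

The *levels* are $i=0,\dots,L$, where $L=\lceil\log\max(1,\operatorname{diam}G)\rceil+2=O(\log D)$. Put
$$\Delta_i=2^i,\qquad\rho_i=\varepsilon\Delta_i.$$
We drop the subscript when the level is clear.

**Lemma 8.** For each level there is a family of rooted trees in $G$, colored with $k=O(\varepsilon^{-3})$ colors. Each tree has a distinguished set of vertices, its *core*. Write $h(v)$ for the length of the tree path from $v$ to the root. Then:

(a) Each tree has maximum degree $O(1/\varepsilon)$ and satisfies $h\le2\Delta$.

(b) Distinct trees of the same color are vertex-disjoint, and their cores are at $d$-distance more than $\rho$.

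(c) If $d(s,t)\le\Delta$, then some tree has $s$ and $t$ in its core and satisfies $h(s)+h(t)\le d(s,t)+20\rho$.

*Proof.* For each pair $s,t\in Z$ with $d(s,t)\le\Delta$, allowing $s=t$, fix a shortest path $P$. We will assign the pair a *hub* $p$ and a *connector*, which is a walk of length at most $9\rho$ from $p$ to $P$.

For a hub $p$, let $U_p$ be the set of vertices on the paths and connectors of its pairs. Its core consists of the endpoints $s,t$ of these pairs. Apply Lemma 6 to the connected graph $\mathrm{UD}(U_p)$, and take a shortest-path tree rooted at $p$ in the resulting subgraph. Then $h\le(\Delta+9\rho)/(1-\varepsilon)\le2\Delta$. Each pair assigned to $p$ satisfies
$$h(s)+h(t)\le\frac{d(s,t)+18\rho}{1-\varepsilon}\le d(s,t)+20\rho .$$
This proves (a) and (c). It remains to choose hubs, connectors and colors so that (b) holds.

*Case $\rho\le1$.* Take a maximal subset of $Z$ with pairwise Euclidean distances more than $\rho$. Assign $(s,t)$ to a member $p$ with $|ps|\le\rho$. The connector is the edge $ps$, or is trivial if $p=s$. The set $U_p$ lies within Euclidean distance $2\Delta$ of $p$. Color the hubs greedily so that hubs within Euclidean distance $5\Delta$ get different colors. This uses $O(\varepsilon^{-2})$ colors and gives (b).

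*Case $\rho>1$.* We adapt the standard construction of covers from weak coloring orders [12]. Take $H$ from (A) and its partition from (B). Put $r=8\beta(1/\varepsilon+3)$, and order the planar graph $\check H$ by (C) with parameter $2r$. For each part $A$, fix a site $p_A\in A$, and let $W_A$ be the union of the parts that weakly $r$-reach $A$.

Color the parts in increasing order, so that each part differs from all other parts that it weakly $2r$-reaches. This uses $O(\varepsilon^{-3})$ colors. If $A<A'$ and $W_A\cap W_{A'}\ne\emptyset$, then concatenating the two witnessing paths shows that $A'$ weakly $2r$-reaches $A$. So sets $W_A$ of the same color are disjoint.

Now consider a pair with path $P$. Edges have length at most $1<\rho$. We can therefore choose $s=x_0,\dots,x_q=t$ along $P$ with $q\le1/\varepsilon+1$ and $d(x_j,x_{j+1})\le2\rho$. Let
$$N=\bigcup_j\{v:d_H(x_j,v)\le8\rho\}.$$
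By (A), the $j$-th ball contains $B(x_j,2\rho)$. In particular it contains $x_{j+1}$, and $N$ contains $P$, $B(s,\rho)$ and $B(t,\rho)$.

A shortest $H$-path from $x_j$ to a vertex of its ball stays in that ball. By (B), any two parts meeting $N$ are thus joined in $\check H$ by at most $8\beta(q+2)\le r$ edges, using only parts that meet $N$. Let $A$ be the least part meeting $N$. Then $N\cup A\subseteq W_A$.

Assign the pair to the hub $p_A$, which gets the color of $A$. The connector runs inside $A$ from $p_A$ to a vertex of $A\cap N$, and then along a shortest $H$-path to the center $x_j$ of a ball containing that vertex. It has length at most $9\rho$ and lies in $N\cup A$.

Thus $W_A$ contains both $U_{p_A}$ and the $\rho$-neighborhood of the core. This proves (b). ∎

By (a) and (1), a tree of level $i$ has $O(\varepsilon^{-3}4^i)$ vertices.

At each nonleaf vertex, call a child with the largest subtree *heavy* and all other children *light*. Order the children with the heavy child first. The edges to heavy children partition the vertices into *heavy paths*. In a tree with $m$ vertices, a downward path enters at most $\log m$ light children, because each such step at least halves the subtree size.

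## 4. Labels

Fix a color $c$ and put $g=\ell+3$. We make the cores nested by a standard merging procedure (compare [13]).

Define partitions $\mathcal X_i$ of $Z$ as follows. For $i<0$, all classes are singletons. For $0\le i\le L$, start from $\mathcal X_{i-g}$. For each core of level $i$ and color $c$, merge all classes that meet that core. Write $X_i(v)$ for the class of $v$ in $\mathcal X_i$.

Every class of $\mathcal X_i$ has $d$-diameter at most $5\cdot2^i$. Indeed, by induction the classes of $\mathcal X_{i-g}$ have diameter at most $5\rho_i/8$. By Lemma 8(b), none of them meets two of the cores, so different cores produce different merged classes. A merged class has diameter at most $4\Delta_i+2\rho_i\le5\Delta_i$.

**Proxies and keys.** Consider a tree of level $i$ and color $c$, with core $K$ and merged class $Y$. For each class $X\in\mathcal X_{i-g}$ contained in $Y$, choose as its *proxy* a vertex of $X\cap K$ that minimizes $h$. The proxy of a site is the proxy of its class. If $t\in K$ has proxy $x$, then
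$$h(x)\le h(t),\qquad d(x,t)\le\rho_i,\qquad\text{and }x=t\text{ if }i<g.\tag{3}$$

We name the proxies by a weighted alphabetic code, in the manner of Gilbert and Moore [14]. List the classes $X\subseteq Y$ in the preorder of their proxies. Cut $[0,1)$ into consecutive half-open intervals of lengths $|X|/|Y|$. The interval of $X$ contains a binary fraction with $\lceil\log(|Y|/|X|)\rceil$ digits. Choose one as the *key* of $X$ and of its proxy.

Keys increase strictly in preorder. Each has $O(\log n)$ bits, and also $O(i+\ell)$ bits by (1).

Let $\kappa_{i,c}(t)$ be the key of $X_{i-g}(t)$. If that class meets no core of level $i$ and color $c$, put $\kappa_{i,c}(t)=\bot$.

**The label.** The label of $t\in Z$ contains an identifier of $t$. For each color $c$ it also contains:

1. identifiers of the classes $X_i(t)$ at the levels $i>L-g$;
2. $\kappa_{i,c}(t)$ for every level $i$, in a self-delimiting encoding;
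3. for every level $i$, a bit telling whether $t$ lies in a core of level $i$ and color $c$, and if so the integer $\lceil h(t)/\rho_i\rceil\le2/\varepsilon$.

**Lemma 9.** Labels have $O(k\ell\log n)$ bits. For every level and color, the labels of $v$ and $t$ determine whether $v$ and $t$ lie in a common core of that level and color.

*Proof.* Items 1 and 3 take $O(\ell\log n)$ bits per color. Item 2 takes
$$O\Bigl(\sum_{i=0}^L\Bigl(1+\log\frac{|X_i(t)|}{|X_{i-g}(t)|}\Bigr)\Bigr)=O(L+g\log n)$$
bits per color, because the sum telescopes in each residue class modulo $g$.

We have $X_{i-g}(v)=X_{i-g}(t)$ if and only if $X_i(v)=X_i(t)$ and $\kappa_{i,c}(v)=\kappa_{i,c}(t)$. Starting from item 1 and descending, we can therefore test $X_i(v)=X_i(t)$ at every level. The two sites lie in a common core exactly when this equality holds and both have their core bit set. ∎

Let $\mu(v,t)$ be the least level at which $v$ and $t$ lie in a common core of some color. It can be computed from the two labels. By Lemma 8(a) and (c), we have $\mu(v,t)\le L-2$, and
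$$d(v,t)\le4\cdot2^{\mu(v,t)},\qquad d(v,t)\le2^j\ \Longrightarrow\ \mu(v,t)\le j\quad(j=0,1,\dots).\tag{4}$$

## 5. Searching a tree with beacons

Put $i_0=C\ell$ for a sufficiently large absolute integer $C$. Call a level $i$ *large* if $i\ge i_0$, and *small* otherwise. At large levels, $1/\varepsilon\le2^{i/C}$. We can therefore choose $C$ so that each of the finitely many quantities of the form $O(\varepsilon^{-O(1)}i^{O(1)})$ used below is at most $2^{i/12}$ at all large levels.

**Lemma 10.** Tables of $O(k\ell\log n+k\varepsilon^{-1}\ell^2)$ bits support the following operation, called a *trip*.

Let $a$ and $b$ lie in the core of a tree of level $i$ and color $c$. A packet starts at $a$ with the *ticket* $(i,c,\kappa_{i,c}(b))$ and $O(\ell)$ bits of rewritable state. It walks inside that tree and stops at the proxy of $b$, after length at most $h(a)+h(b)+\rho_i$.

*Proof.* The *range* of a tree vertex is the smallest closed interval containing the keys of all proxies in its subtree. It is empty if there are none. Subtrees are contiguous in preorder, so a proxy lies in the subtree of $v$ exactly when its key lies in the range of $v$.

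A site lies in at most one tree for each pair $(i,c)$. For each such tree it stores a bit telling whether it is a proxy, and three indices, each possibly nil:

- the edge to its parent;
- the edge to its first child;
- the edge from its parent to its next sibling, indexed in the parent's list.

Together with its label and port list, this takes $O(k\ell\log n)$ bits. A proxy finds its own key in its label, so it recognizes the tickets addressed to it.

Let $x$ be the proxy of $b$. The packet first climbs to the root, at cost $h(a)$. We describe how it then finds $x$.

**Small levels.** Each vertex also stores the edge index and range of each child. The packet descends directly to $x$, at cost $h(x)\le h(b)$. The extra space is $O(\varepsilon^{-1}\ell)$ bits per tree, and hence $O(k\varepsilon^{-1}\ell^2)$ bits in total.

**Large levels: placing beacons.** In each tree of level $i$, cut every heavy path, starting from its top, into *segments* of exactly $i^2$ vertices. Ignore a final remainder of fewer than $i^2$ vertices.

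Fix a color, and consider the segments of that color at all large levels. Segments of one level are disjoint. If each segment spreads unit weight evenly over its vertices, each site receives at most $\sum_{i\ge2}i^{-2}<1$. By (H), we can choose one vertex from each segment so that all chosen vertices are distinct.

A chosen vertex is a *beacon* of the tree containing its segment. It stores the level of that tree and its own range in it. Each site is a beacon at most once per color, so this takes $O(k\log n)$ bits.

**Large levels: the search.** From the root, the packet performs a depth-first search in the fixed order of children, and stops at $x$. If it descends to a beacon of this tree whose range does not contain the key, it returns to the parent immediately.

The state records whether the packet is climbing, descending or returning. A returning packet carries the next-sibling index of the vertex it has just left. The parent sends it down that edge, or returns it further up if the index is nil. So $O(\ell)$ bits suffice.

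Let $\pi$ be the path from the root to $x$. No beacon on $\pi$ turns the packet back, so the search reaches $x$. It traverses each edge of $\pi$ once and each other visited edge twice. It remains to count the visited vertices off $\pi$.

Let the tree have $m$ vertices, so that $\log m=O(i)$. Let $y\notin\pi$ be visited, and let $z$ be its lowest ancestor on $\pi$. Then $z\ne x$, and $y$ is visited before the child of $z$ on $\pi$. Heavy children come first, so that child is light. Hence there are at most $\log m$ possible vertices $z$.

No vertex strictly between $z$ and $y$ is a beacon. Such a beacon would not have $x$ in its subtree and would have turned the packet back. The path from $z$ to $y$ meets at most $1+\log m$ heavy paths, and a beacon-free stretch of a heavy path has fewer than $2i^2$ vertices. Therefore $|zy|=O(i^3)$.

By (1), each $z$ accounts for $O(\varepsilon^{-3}i^6)$ vertices $y$. Edges have length at most $1$, so the search has length at most
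$$h(x)+O(\varepsilon^{-3}i^7)\le h(b)+\varepsilon2^{i/12}\le h(b)+\rho_i.\qquad∎$$

## 6. Proof of Theorem 1

We build a base scheme from the labels of Lemma 9 and the tables of Lemma 10. The packet is accepted whenever it reaches its target $t$. Until then it moves in *stages*.

**Starting a stage.** Suppose a stage starts at $v\ne t$. Put $\delta=d(v,t)$ and $i=\mu(v,t)+2\le L$. By (4), $\delta\le\Delta_i$, and either $i=2$ or $\Delta_i<8\delta$.

Among the colors for which $v$ and $t$ share a core of level $i$, the site $v$ chooses one, $c$, that minimizes $\lceil h(v)/\rho_i\rceil+\lceil h(t)/\rho_i\rceil$. By Lemma 8(c), the chosen tree has $h(v)+h(t)\le\delta+22\rho_i$. The packet starts the trip to the proxy of $t$ in this tree. The trip has length at most $\delta+23\rho_i$.

The header holds $c$, the state of the trip, and a bit telling whether $i$ is large. Given $i$ and $c$, any site can read the key from the target label. It remains to make $i$ available.

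**Small $i$.** The header holds $i$ itself, and the stage ends at the proxy.

**Large $i$.** The header holds only $i\bmod(\ell+5)$. The stage ends at the first site $u$ with $\mu(u,t)\le i-\ell$. The starting site does not satisfy this condition. The proxy does, by (3) and (4).

We claim that every site $u$ of the stage, including the last, satisfies
$$i-\ell-2\le\mu(u,t)\le i+2.\tag{5}$$
The upper bound holds because $u$ and $t$ lie in the same tree, so $d(u,t)\le4\Delta_i$. The lower bound is immediate except at the last site. The predecessor of the last site is at distance more than $2^{i-\ell}=\rho_i$ from $t$, by (4). Hence the last site has $d(u,t)>\rho_i-1\ge\rho_i/2$. Now (4) gives $2^{\mu(u,t)}>\rho_i/8$, which proves the claim.

By (5), the value $\mu(u,t)$ confines $i$ to $\ell+5$ consecutive integers. So each site of the stage recovers $i$ from the residue. In both cases the header has $O(\ell)$ bits.

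**Route length.** If $i=2$, the proxy is $t$ itself by (3). This stage is the last, and its length is at most $\delta+92\varepsilon$.

If $i>2$, then $\rho_i<8\varepsilon\delta$, so the stage has length at most $(1+184\varepsilon)\delta$. By (3) and (4), it ends at distance at most $4\rho_i\le32\varepsilon\delta\le\delta/2$ from $t$.

Once $\delta\le1$ we have $i=2$, so the process terminates. The route from $s$ has length at most
$$(1+184\varepsilon)\,d(s,t)\sum_{j\ge0}(32\varepsilon)^j+92\varepsilon=(1+O(\varepsilon))d(s,t)+O(\varepsilon).$$
This is a base scheme. Lemma 7 and $k=O(\varepsilon^{-3})$ now give Theorem 1. ∎

By (2) and (4), the labels in Theorem 1 also determine $d_S(s,t)+1$ up to an absolute constant factor. We use this in the next section.

## 7. Proof of Theorem 2

We remove the tickets from the labels and store them in the network, near the sources that need them. Distributing information about pairs along a spanning tree is the idea of [1]. The new step is to bound the total load over all levels by $O(\log n)$ bits per site for fixed $\varepsilon$.

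Install the tables of Lemma 10 with accuracy $\varepsilon$. Also install Theorem 1 on $\mathrm{UD}(S)$ with the fixed stretch $3/2$, and call it the *coarse scheme*. Its labels and tables have $O(\log n)$ bits.

### Blocks and dictionaries

If $|Z|=1$, then $\mathrm{UD}(S)$ is complete and the oracle suffices. So assume $|Z|\ge2$.

The Euclidean minimum spanning tree of $Z$ is a subgraph of $G$ of maximum degree at most $6$. By going around its Euler tour at most twice, we obtain a walk $w_0,\dots,w_{N-1}$ in which $N$ is a power of two and every site of $Z$ occupies between $1$ and $12$ *positions*. Each site stores its positions and the edges to the neighboring positions.

The label of $t\in S$ consists of its identifier, its coarse label, and one position of $t'$. It has $O(\log n)$ bits.

At level $i$, cut the positions into consecutively numbered *blocks* of size $\sigma_i=\max(1,\rho_i)$. This size is a power of two and is at most $N$. The sites of a block are within distance $\rho$ of each other, and a packet can scan the block at cost $O(\rho)$. The site at the first position is the block's *leader*.

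Consider a block $J$ with leader $a$. Its *dictionary* $\mathcal D_J$ has one entry for each block $J'$ of the same level whose leader $b$ satisfies $d(a,b)\le\Delta$. The entry holds the number of $J'$ and a ticket for a trip from $a$ to the proxy of $b$, in the tree given by Lemma 8(c). This trip has length at most $d(a,b)+21\rho$. Counting positions gives
$$|\mathcal D_J|\le12\,|B(a,2\Delta)|/\sigma_i.\tag{6}$$
By (1), spreading $\mathcal D_J$ evenly over $J$ puts $O(\varepsilon^{-5})$ entries at each position.

At small levels we do exactly that, using $O(\varepsilon^{-5}\ell\log n)$ bits per site in total.

At a large level, $\sigma_i=\rho$ and $|\mathcal D_J|=O(\varepsilon^{-4}\Delta)\le\Delta^{5/4}$. Call the block $J$

- *fat* if $|B(a,2\rho)|\ge\Delta^{3/2}$;
- *sparse* if it is not fat and $|\mathcal D_J|\le\Delta^{3/4}$;
- *steep* otherwise.

Every stored item is tagged with its level and type.

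### Fat and sparse blocks

A sparse block is assigned its own dictionary.

Choose a maximal set of fat blocks of level $i$ whose leaders are pairwise more than $6\rho$ apart, and call them *libraries*. A library with leader $a$ *owns* the blocks of its level that contain a site of $B(a,2\rho)$. No block has two owners, since their leaders would be within distance $5\rho$. A library owns at least $\Delta^{3/2}/\rho\ge\Delta^{1/2}$ blocks.

Sort the library's dictionary by block number. Split it into at most $\lceil\Delta^{1/2}\rceil$ runs of at most $\lceil\Delta^{3/4}\rceil$ entries each, and assign the runs to distinct owned blocks.

Every fat block has a library whose leader is within $6\rho$ of its own leader. Assign to the fat block a *directory* of that library. The directory has one item per run, containing:

- the first block number in the run;
- the number of the block holding the run, and the coarse label of that block's leader;
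- the coarse label of the library's leader.

Each block has now been assigned $O(\Delta^{3/4})$ items of $O(\log n)$ bits. Let each item spread unit weight evenly over the positions of its block. A position receives total weight at most
$$\sum_{i\ge i_0}O(\varepsilon^{-1}2^{-i/4})\le\sum_{i\ge i_0}2^{-i/6}\le1.$$
By (H), all these items can be placed in their blocks with at most one item per position, over all large levels together.

### Steep blocks

A steep block spreads its dictionary evenly over its positions, but shortens the block numbers by reducing them modulo a prime, as in [15].

The pairwise differences of $m$ distinct numbers below $N$ have at most $m^2\log N$ prime divisors in total. So some prime with $O(\log m+\log\log n)$ bits keeps the numbers distinct. Each entry stores this prime, the residue and the ticket. At a large level $i$, this takes $O(i+\log\log n)$ bits.

Fix a position, occupied by the site $v$. Let $\Lambda$ be the set of levels at which its block is steep. For $i\in\Lambda$, with block leader $a$, the definition of steepness and (6) give
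$$|B(v,\rho)|\le|B(a,2\rho)|<\Delta^{3/2},\qquad |B(v,4\Delta)|\ge|B(a,2\Delta)|\ge\frac{\varepsilon\Delta^{7/4}}{12}\ge\Delta^{5/3}.$$
Since $4\Delta_i=2^{\ell+2}\rho_i$, telescoping yields
$$\sum_{i\in\Lambda}\frac i6\ \le\ \sum_{i=0}^L\log\frac{|B(v,4\Delta_i)|}{|B(v,\rho_i)|}\ \le\ (\ell+2)\log n .$$
For $i\ge\log\log n$ an entry has $O(i)$ bits. The entry sizes at the remaining levels sum to $O((\log\log n)^2)$. Steep blocks therefore cost $O(\varepsilon^{-5}\ell\log n)$ bits per position. This proves the table bound.

### Routing

If $t$ is adjacent to $s$, use the oracle. Otherwise $d_S(s,t)>1$. From the two coarse labels, and using (2), the source chooses a level $i\le L$ with
$$2d(s',t')\le\Delta_i=O(d_S(s,t)).$$
Let $J'$ be the block of level $i$ that contains the position in the label of $t$, and let $b$ be its leader.

The packet moves to $s'$ and scans a block $J$ of level $i$ containing a position of $s'$. If $i$ is large and $J$ is fat, let $a$ be the leader of the library assigned to $J$. Otherwise let $a$ be the leader of $J$. In both cases
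$$d(a,b)\le d(s',t')+8\rho\le\Delta,$$
so the relevant dictionary has an entry for $J'$. In particular, a lookup by residue in a steep block returns the correct entry.

If $J$ holds its own dictionary, the scan finds the ticket. If it holds a directory, the packet retains the item with the largest first block number not exceeding the number of $J'$. It then uses the coarse scheme to reach the block holding that run, and scans that block for the ticket.

The packet now goes to $a$, along the walk or by the coarse scheme. It makes the trip, and then uses the coarse scheme from the proxy to $t$.

All movements other than the trip cost $O(\rho)$ in total. The route therefore has length $d(s',t')+O(\rho)=(1+O(\varepsilon))d_S(s,t)$. The header holds a constant number of positions, coarse labels, tickets and states. Since $\ell=O(\log n)$, it has $O(\log n)$ bits. ∎

## 8. Proof of Theorem 3

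We combine the trees of Lemma 8 with interval routing [16] and the potential argument of Mulzer and Willert [2].

Let $M_i=O(\varepsilon^{-3}4^i)$ bound the size of a tree of level $i$. In each such tree, round every edge length up to a multiple of $\varepsilon/M_i$. The resulting depths satisfy $h\le\tilde h\le h+\varepsilon$ and can be written with $O(i+\ell)$ bits.

For each level and color, the label of $v\in Z$ records whether $v$ lies in a tree. If it does, the label records the root, the preorder number of $v$, and $\tilde h(v)$.

The root is within Euclidean distance $2\Delta_i$ of $v$. We store the grid cell of $v$ once, in $O(\log n)$ bits. Each root is then identified by the offset of its cell and its index among the sites of $Z$ in that cell. This takes $O(i+\ell)$ bits.

For each tree, the table also stores the edge to the parent and, for each child, its edge and the preorder interval of its subtree. Labels thus have $O(\log n+kL(L+\ell))$ bits, and tables have $O(\varepsilon^{-3}\log n+\varepsilon^{-1}kL(L+\ell))$ bits.

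For every tree $\tau$ containing both $v$ and $t$, the site $v$ can compute
$$\varphi_\tau(v)=\begin{cases}\tilde h(t)-\tilde h(v)&\text{if $v$ is an ancestor of $t$ in $\tau$, or }v=t,\\ \tilde h(t)+\tilde h(v)&\text{otherwise.}\end{cases}$$
Let $\Phi(v)=\min_\tau\varphi_\tau(v)\ge0$. A site $v\ne t$ chooses a minimizing tree $\tau$. It forwards the packet to the child toward $t$ if it is an ancestor of $t$, and to its parent otherwise. In both cases the next site $u$ satisfies
$$\Phi(u)\le\varphi_\tau(u)\le\varphi_\tau(v)-|vu|=\Phi(v)-|vu|.$$
So no site is visited twice, and the packet reaches $t$ within length $\Phi(s)$.

Apply Lemma 8(c) at the least level with $\Delta_i\ge d(s,t)$. Then $\Delta_i\le\max(1,2d(s,t))$, and $\Phi(s)\le d(s,t)+20\rho_i+2\varepsilon$. This is a base scheme with no header, and Lemma 7 completes the proof. ∎

## 9. Proof of Proposition 4

A packet that starts at its target must be accepted there, and no other site may accept it. Hence all labels are distinct and all tables are distinct. This proves the first claim.

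For the second claim, put $q=\lfloor1/(6\varepsilon)\rfloor$, so that $1\le q\le n/6$. We use a standard type of configuration that forces many spanner edges (compare [17]). A *gadget* consists of the points $(0,3\varepsilon j)$ and $(1,3\varepsilon j)$ for $j=1,\dots,q$.

Place $\lfloor n/(2q)\rfloor$ gadgets and the remaining single sites at mutual distances at least $10$. At least $2n/3$ sites belong to gadgets.

Let $a$ and $b$ lie on opposite sides of one gadget, so that $|ab|<1.2$. The function $y\mapsto\sqrt{1+y^2}$ is $\frac12$-Lipschitz on $[-\frac12,\frac12]$. Hence every site $z\ne a$ on the same side as $a$ satisfies
$$|az|+|zb|\ge|ab|+\tfrac12|az|\ge|ab|+1.5\,\varepsilon>(1+\varepsilon)|ab|.$$
By symmetry, the same conclusion holds for $z\neq b$ on the side of $b$. It clearly holds for $z$ outside the gadget. So the first hop from $a$ toward $b$ must be the edge $ab$.

Scale the whole set to diameter at most $1$. Its unit disk graph is then complete, and the ports at each site may be any permutation of $\{1,\dots,n-1\}$.

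The labels and tables together determine, for every gadget site, the ports of its $q$ forced edges. As the port numbering varies, these ports take at least $(n/2)^{2qn/3}$ different joint values. If every label and table has at most $M$ bits, there are at most $2^{2(M+1)n}$ assignments of labels and tables. Therefore $M\ge\frac q3\log\frac n2-1$, which gives $M=\Omega(\varepsilon^{-1}\log n)$. ∎

## 10. Open problems

Theorem 1 and Proposition 4 determine the optimal label and table sizes for fixed $\varepsilon$. Two questions remain. First, can $O(\log n)$ bits be achieved with no header at all? Theorem 3 gives this only when $\log D=O(\sqrt{\log n})$. Second, what is the right coefficient of $\log n$? It lies between $\Omega(\varepsilon^{-1})$ and $O(\varepsilon^{-3}\log\frac1\varepsilon)$.
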